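# On the optimal purification of $2n$-photon singlet states by cascaded symmetry detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast symmetry detectors can purify the $2n$-photon singlet state of parametric down-conversion from an arbitrary, possibly mixed, state with $n$ photons in each beam. A cascade of $k$ detectors with 50:50 beam splitters passes unwanted states with probability up to $4^{-k}$. With unbalanced beam splitters we reduce this leakage below $2(\pi k)^{-k}$ for every $n$, and to zero once $k\ge\lfloor n/2\rfloor+1$. We then prove optimality among all postselected passive networks with $k$ nondemolition photon counters that pass the singlet with certainty. None is exact with fewer counters, and for $n\ge k^{1+\gamma}$, with any fixed $\gamma>0$, none has leakage below $k^{-(1+o(1))k}$. We also find the optimal rate of a cascade whose beam splitters are set with finite precision.

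## I. Introduction

Entanglement among many photons is a central resource of optical quantum information. Parametric down-conversion (PDC) supplies it from a single crystal, whose $n$th-order emission into two beams $a$ and $b$ is the singlet [1,2]

$$|\psi_n^-\rangle=\frac{(a_H^\dagger b_V^\dagger-a_V^\dagger b_H^\dagger)^n}{\sqrt{n!\,(n+1)!}}\,|0\rangle. \tag{1}$$

He, Ding, Gao and Yan [3] proposed purifying $|\psi_3^-\rangle$ with symmetry detectors, extending their four-photon scheme [4] and the two-photon analyser of Barrett *et al.* [5]. Each detector is a 50:50 beam splitter (BS) followed by a weak-Kerr nondemolition test for equal photon numbers in the two beams. For a two-dimensional family of inputs they showed that a cascade converges to the singlet, and they suggested an extension to $2n$ photons.

Alternating projections along two perpendicular spin axes rest on the same mechanism. Rule, Stetcu and Carlson [6] use them to project on total spin zero, and Refs. [7,8] add feedback to prepare spin singlets. With complete projections, the filtering stage of all these schemes suppresses the worst unwanted component by a factor of four per step, and never removes it.

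In this paper, we find the best cascade for all $n$ and all inputs. Section II constructs one that converges faster than any exponential and is exact after finitely many steps. Section III proves matching lower bounds. The bound for exact purification follows from Deng's recent theorem on Legendre polynomials [9]. The bound on the rate, which is our main result, needs a new uniform estimate for their small values.

## II. Unbalanced symmetry detector and its application

Define a path spin $\mathbf S$ and a polarization spin $\mathbf L$ by

$$S_z=\tfrac12(n_a-n_b),\quad S_+=a_H^\dagger b_H+a_V^\dagger b_V,\qquad L_z=\tfrac12(n_H-n_V),\quad L_+=a_H^\dagger a_V+b_H^\dagger b_V .$$

The two spins commute. By Howe duality [10], the $2n$-photon space is $\bigoplus_{j=0}^nV_j\otimes V_j$, where $V_j$ has spin $j$, and $\mathbf S$ and $\mathbf L$ act on the first and second factor. The term $j=0$ is the singlet (1). The symmetric states, those with $n$ photons in each beam, form the subspace

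$$\mathcal S_n=\bigoplus_{j=0}^n|j,0\rangle\otimes V_j .$$

Let $\Pi_j$ project on its $j$th term. We take inputs in $\mathcal S_n$; any other $2n$-photon input is projected there by one extra test.

We replace the 50:50 BS by one of transmittance $T=\cos^2(\beta/2)$, which acts as $e^{-i\beta S_y}$. The test that follows accepts $S_z=0$, and we treat it as ideal until Sec. IV. Since $\langle j,0|e^{-i\beta S_y}|j,0\rangle=P_j(\cos\beta)$ is a Legendre polynomial, a cascade of $k$ detectors applies

$$K=\sum_{j=0}^n\Big[\prod_{i=1}^kP_j(\cos\beta_i)\Big]\Pi_j . \tag{2}$$

The singlet passes with certainty. The largest probability with which an orthogonal state passes is the *leakage*

$$\Delta=\max_{1\le j\le n}\ \prod_{i=1}^kP_j(\cos\beta_i)^2 . \tag{3}$$

An input with singlet fidelity $F_0$ is therefore accepted with probability at least $F_0$. Its output fidelity is at least $F_0/[F_0+(1-F_0)\Delta]$, with equality in the worst case.

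Suppose each angle may deviate from its nominal value by at most $\eta\ge0$. We write $\delta_n(k,\eta)$ for the leakage (3), maximized over these deviations and minimized over the nominal angles.

For 50:50 beam splitters, $P_j(0)$ vanishes for odd $j$, and $|P_j(0)|$ decreases from $1/2$ along even $j\ge2$. Hence $\Delta=4^{-k}$ for every $n\ge2$. The iteration matrix of Ref. [3] has normalized eigenvalues $1$ and $-1/2$, so the family treated there contains only $j=0$ and $j=2$. A single detector with $\cos\beta=1/\sqrt3$, a zero of $P_2$, purifies that family exactly. This gives $T=(3+\sqrt3)/6$, the ratio used in four-photon Hong–Ou–Mandel interference [11].

To treat all $j$, we need uniform information about $P_j$. Let $0<\beta\le\pi/2$, $\nu=j+\frac12$ and $\kappa=\cot\beta$. In the Mehler–Dirichlet integral [12]

$$P_j(\cos\beta)=\frac1\pi\int_{-\beta}^{\beta}\frac{e^{i\nu t}\,dt}{\sqrt{2\cos t-2\cos\beta}},$$

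move the path to the two rays $t=\pm\beta+is$, $s\ge0$. Using $\cos(\beta+is)-\cos\beta=-i\sin\beta\,\sinh s\,[1+i\kappa\tanh(s/2)]$, we get

$$P_j(\cos\beta)=A\cos\phi(\nu),\qquad A=\frac{2|I|}{\pi\sqrt{2\sin\beta}},\qquad \phi(\nu)=\nu\beta-\frac\pi4+\omega(\nu), \tag{4}$$

where $\omega=\arg I$ and

$$I(\nu)=\int_0^\infty\frac{e^{-\nu s}\,ds}{\sqrt{\sinh s}\,\sqrt{1+i\kappa\tanh(s/2)}} . \tag{5}$$

For real $\nu>0$, write $I=\int e^{-i\chi(s)}d\mu(s)$ with $\mu$ a positive measure. The function $\chi=\frac12\arctan[\kappa\tanh(s/2)]$ is nondecreasing and lies in $[0,\pi/4)$. It follows that

$$\frac1{\pi(j+1)}\le A^2\le\frac2{\pi\nu\sin\beta},\qquad -\frac\pi4<\omega\le0,\qquad |\omega|\le\frac\kappa\nu,\qquad \frac{d\omega}{d\nu}\ge0. \tag{6}$$

Here are the details.

- The upper bound on $A$, a known form of Bernstein's inequality, follows from $\sinh s\ge s$.
- The lower bound follows from $|I|\ge2^{-1/2}\int d\mu$, $\sinh s\le se^s$ and $\sin^2\beta\,[1+\kappa^2\tanh^2(s/2)]\le1$.
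- The density of $\mu$ is $s^{-1/2}e^{-\nu s}$ times a decreasing function, so the mean of $s$ is at most $1/(2\nu)$. Together with $\chi\le\kappa s/4$, this gives $|\tan\omega|\le\kappa/\nu$.
- Differentiation gives $2|I|^2\omega'=\iint(s-s')\sin[\chi(s)-\chi(s')]\,d\mu\,d\mu'\ge0$.

We also use the fact that $f(\beta)=P_j(\cos\beta)$ is a convex combination of the functions $\cos r\beta$ with $0\le r\le j$ [12]. Thus

$$|f|\le1,\qquad |f'|\le j,\qquad |f''|\le j^2,\qquad f\ge\cos1\ \text{ if } j|\beta|\le1 . \tag{7}$$

We now assign one detector to each unwanted sector. The idea of removing a representation by a zero of its zonal function is taken from the construction of unitary designs by Bannai *et al.* [13]. Here we choose the zeros so that they also damp all the remaining sectors.

Take $\beta_1=\pi/2$, which removes every odd $j$. For even $j\ge2$, the phase $\phi$ equals $j\pi/2$ at $\beta=\pi/2$. By (6), it is at most $(j-1)\pi/2$ at $\beta=\pi/2-\pi/(2j+1)$. So $P_j(\cos\beta)$ has a zero between these two angles, and for $i=2,\dots,k$ we can choose

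$$P_{2i-2}(\cos\beta_i)=0,\qquad \frac\pi2-\frac\pi{4i-3}\le\beta_i<\frac\pi2 . \tag{8}$$

All sectors $1\le j\le2k-1$ are now removed. Moreover,

$$\prod_{i=1}^k\sin\beta_i\ \ge\ 1-\sum_{i\ge2}\frac{\pi^2}{2(4i-3)^2}\ \ge\ 1-\frac{\pi^2}{24}\ >\ \frac12 .$$

For $j\ge2k$, Eq. (6) then bounds the product in (3) by $2(2/\pi\nu)^k<2(\pi k)^{-k}$. We have proved the following.

**Theorem 1.** *The cascade (8), which does not depend on $n$, has leakage $\Delta<2(\pi k)^{-k}$ for every $n$. It applies exactly the projector $|\psi_n^-\rangle\langle\psi_n^-|$ when $k\ge\lfloor n/2\rfloor+1$.*

For example, two detectors with $T=1/2$ and $T=(3+\sqrt3)/6$ extract $|\psi_3^-\rangle$ exactly from the whole 16-dimensional space $\mathcal S_3$. Ten detectors give $\Delta<3\times10^{-15}$ at any photon number, compared with $4^{-10}\approx10^{-6}$.

With imprecise angles, it is better to repeat a shorter cascade. Let

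$$M=\min\{k,\ln(1/\eta)\},$$

with $M=k$ when $\eta=0$. For large $M$, consider a block (8) of length $r=\lfloor M/\ln M\rfloor$.

If $1\le j<2r$, then by (7) one factor $|P_j|$ is at most $2r\eta$. The block therefore passes this sector with probability at most $(2r\eta)^2\le e^{-M}\le r^{-r}$.

If $j\ge2r$, each $\sin\beta_i$ is reduced by at most a factor $1-2\eta$. The probability is then at most $2[\pi r(1-2\eta)]^{-r}\le r^{-r}$.

Repeating the block $\lfloor k/r\rfloor$ times gives, for every $n$,

$$\delta_n(k,\eta)\le r^{-(k-r)}=M^{-(1-o(1))k}. \tag{9}$$

## III. Optimality of the cascade

We first show that more general optics does not help. Consider any lossless passive network acting on the four signal modes and any number of vacuum modes. Let it contain $k$ ideal nondemolition counters, each measuring the total photon number in some set of modes and accepting one prescribed outcome. Require that the singlet be accepted with certainty. We call this a *singlet filter*.

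Move all linear elements to the end of the network. Each counter then measures an operator $\hat h=\sum h_{uv}c_u^\dagger c_v$, where $h$ is an orthogonal projector on the space of modes. The singlet must be an eigenvector of each $\hat h$.

Write the singlet as a multiple of $q^n|0\rangle$ with $q=\sum W_{uv}c_u^\dagger c_v^\dagger$. The symmetric matrix $W$ has the four signal modes as its range. Since $\hat hq^n|0\rangle=nq^{n-1}[\hat h,q]|0\rangle$, the eigenvector condition gives

$$hW+Wh^{T}=\lambda W$$

for some real $\lambda$. Hence the Hermitian matrix $h$ preserves the signal modes, and the vacuum modes decouple.

On the signal modes, $h-\lambda/2$ belongs to the six-dimensional orthogonal Lie algebra of $W$. It is therefore the one-photon matrix of $\mathbf u\cdot\mathbf S+\mathbf v\cdot\mathbf L$ for real vectors $\mathbf u,\mathbf v$. Its eigenvalues are $(\pm|\mathbf u|\pm|\mathbf v|)/2$. A projector has at most two distinct eigenvalues, so $\mathbf u=0$ or $\mathbf v=0$.

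Every nontrivial counter thus projects one factor of $V_j\otimes V_j$ on the state with spin component zero along some axis. Two such states have overlap of modulus $|P_j(\cos\beta)|$, where $\beta$ is the angle between the axes. The norm of the filter on $|j,0\rangle\otimes V_j$ is therefore a product of at most $k$ such factors, with angles independent of $j$. Padding with $\beta=0$ gives exactly the form (3). So *every singlet filter with $k$ counters has leakage at least $\delta_n(k,0)$.*

For exact purification we use Deng's proof of Stieltjes' conjecture [9]: *Legendre polynomials of distinct degrees have no common nonzero root.* Those of even degree do not vanish at $0$. Hence one angle removes at most one of the sectors $j=1,2,4,\dots,2\lfloor n/2\rfloor$. Combining this with Theorem 1 gives the exact count.

**Theorem 2.** *A singlet filter with $k$ counters and zero leakage on $\mathcal S_n$ exists if and only if $k\ge\lfloor n/2\rfloor+1$.*

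Deng's theorem does not bound the rate, because one detector might *almost* remove many sectors. This does happen: by (4) and (6), $\beta=\pi/6$ gives $|P_j|=O(j^{-3/2})$ whenever $2j+1\equiv9\pmod{12}$. We avoid such resonances by using primes.

For a large integer $J$, let $\mathcal J$ be the set of $j\in[J,2J]$ for which $2j+1$ is a prime congruent to $1$ modulo $4$. These $j$ are even, and $|\mathcal J|\sim J/\ln J$ by the prime number theorem for arithmetic progressions. Fix $0<\epsilon<1/8$. Implied constants below depend only on $\epsilon$.

**Lemma.** *There is $B=B(\epsilon)$ such that, for large $J$ and every real $\beta$,*

*(a) $|P_j(\cos\beta)|<J^{-1/2-\epsilon}$ for at most $O(J^{1-\epsilon})$ values $j\in\mathcal J$;*

*(b) $|P_j(\cos\beta)|<J^{-B}$ for at most $O(J^{\epsilon})$ values $j\in\mathcal J$.*

The proof of (b) uses the determinant method of Bombieri and Pila [14]. Mangoubi and Weller Kadets [15] applied lattice-point counting to exact zeros at a fixed angle. We need approximate zeros, and uniformity as $\beta\to0$.

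*Proof.* By symmetry take $0\le\beta\le\pi/2$. By (7), both sets are empty if $\beta\le1/(2J)$, so assume $\beta>1/(2J)$. If $|P_j(\cos\beta)|<t$, then (4) and (6) give an integer $l$ with

$$|\phi(\nu)-\pi(l+\tfrac12)|\le\tau,\qquad \tau=O(t\sqrt J). \tag{10}$$

In both cases $\tau\le1$ for large $J$.

*Step 1: two elementary counts.* The phase has derivative at least $\beta$ and varies by $O(J\beta)$ over the range of $j$. So there are $O(J\beta)$ possible values of $l$, each with at most $2\tau/\beta+1$ values of $j$. This gives $O(J\tau+J\beta)$ solutions of (10).

For the second count, put $p=2j+1\le5J$ and $\xi=\beta/2\pi\in(0,\frac14]$. Let $\|\cdot\|$ denote the distance to the nearest integer. By (6) and (10),

$$\|p\xi-\tfrac34\|\le\tau':=\tau+\kappa/J .$$

Dirichlet's theorem gives coprime integers $a,d$ with $1\le d\le40J$ and $|\xi-a/d|\le1/(40Jd)$. Therefore

$$\|pa/d-\tfrac34\|\le\tau'+\frac1{8d}.$$

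If $\tau'\ge1/(8d)$, this confines $p$ to at most $12d\tau'$ residue classes modulo $d$. Each class contains at most $45J/d$ candidates, so there are $O(J\tau')$ solutions.

If $\tau'<1/(8d)$, the left side is a multiple of $1/(4d)$ smaller than $1/(4d)$, so it vanishes. Unless $p$ divides $d$, this forces $d=4$ and $a=1$, and then $p\equiv3\pmod4$, which is excluded. At most one prime $p>2J$ divides $d$.

Together, the two counts bound the number of solutions in $\mathcal J$ by

$$O\big(J\tau+1+\min\{J\beta,\kappa\}\big). \tag{11}$$

Since $\beta\kappa\le1$, the minimum is at most $\sqrt J$, which proves (a). With $B\ge2$, Eq. (11) also proves (b), except possibly when

$$\beta<J^{-\epsilon},\qquad Z:=J\beta>J^{\epsilon}. \tag{12}$$

Assume (12) from now on.

*Step 2: the phase is not algebraic.* Put $z=\nu\beta$ and $s=\beta u$ in (5). Then $I=\sqrt\beta\int_0^\infty e^{-zu}u^{-1/2}h_\beta(u)\,du$, where

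$$h_\beta(u)=\Big(\frac{\beta u}{\sinh\beta u}\Big)^{1/2}\Big[1+i\cot\beta\,\tanh\frac{\beta u}2\Big]^{-1/2},\qquad h_0(u)=\Big(1+\frac{iu}2\Big)^{-1/2}.$$

For $0\le\beta\le1$, these functions are analytic and uniformly bounded on $|u|\le1$, continuous in $\beta$, and bounded by $1$ for $u>0$. Apply Watson's lemma to this integral and to the one with $\bar h_\beta$, and take the logarithm of their ratio. It shows that $\phi=\Phi_\beta(z)$ extends analytically to large $z$ with $|\arg z|\le\pi/4$, where

$$\Phi_\beta(z)\sim z-\frac\pi4+\sum_{r\ge1}c_r(\beta)z^{-r}. \tag{13}$$

The expansion is uniform in $\beta\in[0,1]$, and its coefficients are continuous in $\beta$.

At $\beta=0$ the integral is Hankel's, and $\Phi_0$ is the phase of the Hankel function $H_0^{(1)}$. By Eqs. (10.18.8) and (10.18.17) of Ref. [16],

$$\frac1{\Phi_0'(z)}\sim\sum_{r\ge0}(-1)^r\frac{[(2r-1)!!]^3}{(2r)!!}\,(2z)^{-2r}.$$

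This series diverges for every $z$. An algebraic formal Laurent series converges near infinity, so the formal series (13) at $\beta=0$ satisfies no nonzero polynomial equation $Q(z,\Phi_0)=0$.

Set $g=\lceil4/\epsilon\rceil$. Call a real polynomial $Q(z,w)$ *normalized* if it has degree at most $g$ and its largest coefficient has modulus $1$. Expand

$$Q(z,\Phi_\beta(z))\sim\sum_{r\ge0}b_rz^{g-r}.$$

Each $b_r$ is continuous in $(Q,\beta)$, and at $\beta=0$ they do not all vanish. The normalized polynomials form a compact set. Hence there are $R$ and $c>0$, depending only on $g$, such that

$$\max_{r\le R}|b_r|\ge c \tag{14}$$

for all normalized $Q$ and all sufficiently small $\beta$.

Now let $D=(g+1)(g+2)/2$ and $B=gD+3R+g+2$, so that $\tau=O(J^{1/2-B})$.

*Step 3: nearby solutions lie on one algebraic curve.* Divide $[J,2J]$ into $O(J^\epsilon)$ intervals of length at most $J^{1-\epsilon}$. Take any $D$ solutions $(j,l)$ of (10) in one interval. Form the integer determinant of the $D$ monomials $j^xl^y$, $x+y\le g$, at these points.

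Replacing each $l$ by $\phi(\nu)/\pi-\frac12$ changes the determinant by $O(J^{gD}\tau)=o(1)$. By (12) and (13), the new entries are analytic functions of $j/J$, of size $O(J^g)$ in a fixed neighbourhood of $[1,2]$. Taking divided differences extracts the Vandermonde product of the $D$ values of $j/J$. The new determinant is therefore

$$O\big(J^{gD-\epsilon D(D-1)/2}\big)=o(1),$$

because $\epsilon(D-1)/2=\epsilon g(g+3)/4\ge g+3$.

So all these integer determinants vanish, and one nonzero polynomial of degree at most $g$ vanishes at every solution in the interval. Rewrite it in the variables $z=\nu\beta$ and $w=\pi(l+\frac12)$, and normalize it. At each solution, (10) then gives

$$Q(z,\Phi_\beta(z))=O(J^g\tau).$$

*Step 4: the curve carries at most $R$ solutions.* Write

$$G(z)=z^{R-g}Q(z,\Phi_\beta(z))=b(z)+\rho(z),\qquad b(z)=\sum_{r\le R}b_rz^{R-r}.$$

The remainder $\rho$ is $O(1/|z|)$ in the sector. By Cauchy's estimate, $\rho^{(i)}=O(Z^{-1-i})$ on $[Z,3Z]$ for $i\le R$.

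Suppose there are $R+1$ solutions $z_0,\dots,z_R$ in the interval. They lie in $[Z,3Z]$ and are at least $\beta\ge1/J$ apart. The divided differences of $G$ therefore satisfy

$$G[z_0,\dots,z_i]=O(J^{2R+g}\tau)=O(Z^{-1-R}).$$

Subtracting those of $\rho$ gives $b[z_0,\dots,z_i]=O(Z^{-1-i})$. In Newton's formula

$$b(z)=\sum_{i=0}^Rb[z_0,\dots,z_i]\prod_{i'<i}(z-z_{i'}),$$

the $i$th product has coefficients $O(Z^i)$. So every coefficient of $b$ is $O(1/Z)$, which contradicts (14) for large $J$. Each interval thus holds at most $R$ solutions, and (b) follows. ∎

We now apply the Lemma to an arbitrary cascade. Take $J=\lceil M^{1+4\epsilon}\rceil$ and $\Lambda=M\ln^2M$, assume $n\ge2J$, and define the truncated suppression

$$\lambda_j(\beta)=\min\{-\ln P_j(\cos\beta)^2,\ \Lambda\}.$$

Split $\mathcal J$ according to the two thresholds in the Lemma. Uniformly in $\beta$,

$$\frac1{|\mathcal J|}\sum_{j\in\mathcal J}\lambda_j(\beta)\le(1+2\epsilon)\ln J+O(J^{-\epsilon}\ln^2J)+O(\Lambda J^{\epsilon-1}\ln J).$$

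Both error terms tend to zero, and $(1+2\epsilon)(1+4\epsilon)<1+7\epsilon$. For large $M$, summing over the detectors shows that some $j\in\mathcal J$ satisfies

$$\sum_{i=1}^k\lambda_j(\beta_i)\le(1+7\epsilon)\,k\ln M . \tag{15}$$

It remains to remove the truncation. If $M=k$, the right side of (15) is less than $\Lambda$, so no term is truncated.

If $M=\ln(1/\eta)$, we use the allowed deviations. Let $f(\beta)=P_j(\cos\beta)$ and consider Sonin's function $E=f^2+f'^2/[j(j+1)]$. Legendre's equation gives $E'=-2\cot\beta\,f'^2/[j(j+1)]$. Since $j$ is even,

$$E\ge E(\pi/2)=P_j(0)^2\ge\frac1{2j}.$$

At a truncated term we have $f^2\le e^{-\Lambda}\le1/(4j)$, and hence $|f'|\ge1/2$. By (7),

$$|f(\beta_i+\eta)-f(\beta_i-\eta)|\ge\eta-j^2\eta^2\ge\eta/2 .$$

One of these two admissible angles therefore has $f^2\ge\eta^2/16\ge e^{-\Lambda}$. We choose it for every truncated term.

In both cases, sector $j$ passes with probability at least $M^{-(1+7\epsilon)k}$. Since $\epsilon$ is arbitrarily small, this matches (9).

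**Theorem 3.** *Fix $\gamma>0$. As $M=\min\{k,\ln(1/\eta)\}\to\infty$,*

$$\ln\frac1{\delta_n(k,\eta)}=(1+o(1))\,k\ln M,$$

*uniformly in $k$, $\eta\ge0$ and $n\ge M^{1+\gamma}$. In particular, for $n\ge k^{1+\gamma}$, the least leakage of any singlet filter with $k$ counters is $k^{-(1+o(1))k}$.*

## IV. Discussion and summary

A real detector reads a coherent probe $|\alpha e^{i\theta S_z}\rangle$ by homodyne measurement. For $n\theta\le\pi$, it misjudges whether $S_z=0$ with probability at most $\varepsilon=\frac12\mathrm{erfc}[\alpha(1-\cos\theta)/\sqrt2]$, as in Ref. [3]. Its accepted branch then differs from the ideal projector, tensored with a fixed record of norm at most one, by an operator of norm at most $\sqrt\varepsilon$.

Summing these differences over the cascade bounds the leakage by $(\sqrt\Delta+k\sqrt\varepsilon)^2$. The singlet passes with probability $(1-\varepsilon)^k$. Taking $\alpha\theta^2$ to be a sufficiently large multiple of $\sqrt{k\ln k}$ therefore preserves the optimal rate.

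Equation (2) uses only the rotation group, so the cascade (8) applies equally to projections on zero collective spin along successive axes. It thus also accelerates the alternating filters of Refs. [6–8].

Our lower bounds have two limitations. They do not cover schemes that repair rejected outcomes by feedback, or probes coupled with different strengths to individual modes. Also, for ideal detectors in the window $n^{1-o(1)}\le k\le n/2$, we show only that the optimal leakage is positive and less than $2(\pi k)^{-k}$.

In summary, changing only the beam-splitter ratios turns the symmetry-detector cascade into an optimal singlet filter. Exact purification of $|\psi_n^-\rangle$ takes precisely $\lfloor n/2\rfloor+1$ detectors, which is two for six photons. Leakage $\delta$ at all photon numbers takes $(1+o(1))\ln(1/\delta)/\ln\ln(1/\delta)$ detectors, instead of $\log_4(1/\delta)$. With a small angular tolerance $\eta$, the best suppression per detector in a long cascade is $[\ln(1/\eta)]^{1+o(1)}$.
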